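\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs,tabularx}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bx}{\mathbf x}
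\newcommand{\bX}{\mathbf X}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\val}{\operatorname{val}}

\title[Residual finiteness of cluster modular groups]{Residual Finiteness for Two Classes of Cluster Modular Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(\Gamma(B)\) be the cluster modular group of a skew-symmetrizable matrix \(B\). We prove that \(\Gamma(B)\) is residually finite and virtually torsion-free in two cases, each in arbitrary rank. In the first, the entries of each column of \(B\), or of each row, have a common divisor greater than one. We replace the exchange binomials by reciprocal polynomials that take the value \(1\) at \(1\). This leaves the group unchanged and creates a common fixed point. As a result, \(\Gamma(B)\) has a representation over \(\ZZ[1/2]\) whose kernel is residually torsion-free nilpotent. In the second, the \(g\)-vectors lie in no closed half-space, as happens whenever \(B\) has a reddening sequence. Here a uniform bound on cancellation in exchange relations and a \(p\)-adic volume estimate show that \(\Gamma(B)\) is virtually residually \(p\) for every prime \(p\). Neither proof uses finite generation of the group or of the cluster algebra. We do not settle the question for matrices outside these two classes.
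\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky, is built from one seed by iterating birational substitutions called mutations \cite{FZ02}. A sequence of mutations and relabellings that restores the exchange matrix induces an automorphism of the algebra. These automorphisms form the cluster modular group of Fock and Goncharov \cite{FG09}. Assem, Schiffler, and Shramchenko studied them under the name of direct cluster automorphisms \cite{ASS12}. For matrices coming from triangulated surfaces one essentially recovers mapping class groups. One can therefore ask which properties of mapping class groups persist for other exchange matrices.

A basic property is the abundance of finite quotients. Grossman proved that mapping class groups are residually finite \cite{Gro74}, and Paris proved that they are virtually residually \(p\) \cite{Par09}. Both proofs use the outer action on the fundamental group of the surface, which is not available for a general exchange matrix. A cluster modular group is a group of birational transformations, so it is sofic by a theorem of Cornulier \cite{Cor13}. Soficity, however, does not provide finite quotients.

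Commutative algebra offers another route. Following an argument of Baumslag \cite{Bau63}, Bass and Lubotzky established residual finiteness and virtual torsion-freeness for automorphism groups of finitely generated integral domains of characteristic zero \cite{BL83}. Their method depends on the finiteness of the set of points over a finite field. Cluster algebras need not be finitely generated, and Speyer showed that upper cluster algebras need not be either \cite{Spe13}. The orbit of a point over a finite field can indeed be infinite; see Example~\ref{ex:square}.

We consider the question whether every cluster modular group is residually finite. We answer it affirmatively for two classes of matrices. The first is defined by a divisibility condition, and imposes no finiteness or convexity condition on the cluster algebra. The second contains every matrix with a reddening sequence.

\subsection*{Setting and main results}

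Let \(B=(b_{ij})\) be a skew-symmetrizable integer matrix of size \(n\). Throughout we assume that \(B\) has no zero column. Write \(\Gamma(B)\) for its cluster modular group (Definition~\ref{def:modular}). Our two hypotheses are as follows.
\begin{itemize}[leftmargin=2.6em]
\item[(D)] The entries of each column of \(B\) have greatest common divisor at least \(2\), or the same holds for each row. The divisor may depend on the column or row.
\item[(L)] The \(g\)-vectors of the cluster variables are not contained in a closed half-space of \(\RR^n\) whose boundary contains the origin.
\end{itemize}
Condition (L) is the large cluster complex condition of Gross, Hacking, Keel, and Kontsevich \cite{GHKK}. A group is \emph{residually \(p\)} if its homomorphisms to finite \(p\)-groups separate its elements. It has a property \emph{virtually} if a subgroup of finite index has that property.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
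\item \emph{Divisible exchange matrices.}
Under (D), the group \(\Gamma(B)\) acts faithfully by birational transformations that are all regular and invertible at one common fixed point. It is virtually residually \(p\) for all but finitely many primes \(p\), and for every prime if all entries of \(B\) are even (Theorem~\ref{thm:D}).

\item \emph{A Torelli-type subgroup.}
Under (D), there is an explicit representation
\[
 \rho:\Gamma(B)\longrightarrow\GL_n(\ZZ[1/2])
\]
whose kernel is residually torsion-free nilpotent. In particular, \(\rho\) is faithful on every finite subgroup (Theorem~\ref{thm:Torelli}).

\item \emph{Large cluster complexes.}
Under (L), the group \(\Gamma(B)\) is virtually residually \(p\) for every prime \(p\) (Theorem~\ref{thm:L}).
\end{enumerate}

In both cases \(\Gamma(B)\) is residually finite and virtually torsion-free (Corollary~\ref{cor:main}). When (D) and (L) both fail, we have neither a proof of residual finiteness nor a counterexample.

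\subsection*{Method and relation to previous results}

For (1) and (2) we change the action of the group. Divisibility of the columns allows the binomial exchange relations to be replaced by the polynomial relations of Chekhov and Shapiro \cite{CS14}. We show that a mutation loop acts trivially for one choice of polynomials exactly when it does for any other. For coefficients in a semifield, comparisons of this kind belong to the theory of companion patterns and synchronicity \cite{NR16,Nak21}. We need negative coefficients, and give a direct proof by initial terms. Laurentness is taken over formal coefficients and then evaluated. Yang and Ye use this order of operations to remove a positivity assumption from quantum separation formulas, and their examples include the polynomial \(1-Y+Y^2\) \cite{YY26}. We observe that if every exchange polynomial takes the value \(1\) at \(1\), then every mutation fixes \((1,\ldots,1)\). The action on jets at that point gives a filtration analogous to that of Andreadakis \cite{And65}.

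For (3) we keep the original action and prove that the point \((1,\ldots,1)\) over \(\FF_p\) has a finite orbit. This result is closer to earlier work, since \cite[Section~8]{GHKK} derives finite generation theorems from (L), and \cite{BL83} treats finitely generated rings. Our proof uses neither result. It applies to the coefficient-free algebra, at every prime and with no condition on the rank of \(B\). The invariant logarithmic volume form enters twice: it bounds the cancellation in every exchange relation, and it bounds the number of residue discs in an orbit. The comparison of birational models by \(p\)-adic volume is as in Batyrev's work \cite{Bat99}. The final passage from a fixed point to a residually \(p\) subgroup is the standard one of \cite{BL83}; see also Cantat and Xie \cite{CX18}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the facts on cluster variables that we use. Section~\ref{sec:generalized} compares periodicity for different exchange polynomials, and Section~\ref{sec:evaluation} proves (1) and (2). Section~\ref{sec:large} proves (3). Section~\ref{sec:consequences} contains the group-theoretic consequences and two examples. Appendix~\ref{app:dependencies} lists the external inputs.

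\section{Cluster modular groups}\label{sec:prelim}

We recall the definition of the group and introduce the local rings on which it will act.

\subsection{Seeds and mutation loops}

Put \(\cF=\QQ(x_1,\ldots,x_n)\) and \([a]_+=\max(a,0)\). A \emph{labelled seed} is a pair \((\bX,C)\), where \(\bX=(X_1,\ldots,X_n)\) freely generates \(\cF\) and \(C=(c_{ij})\) is a skew-symmetrizable integer matrix. The mutation \(\mu_k\) replaces \(X_k\) by the element \(X_k'\) defined by
\begin{equation}\label{eq:exchange}
 X_kX_k'=M_++M_-,
 \qquad M_\pm=\prod_iX_i^{[\pm c_{ik}]_+},
\end{equation}
and replaces \(C\) by the matrix with entries
\begin{equation}\label{eq:matrix-mutation}
 c_{ij}'=
 \begin{cases}
 -c_{ij},&i=k\text{ or }j=k,\\
 c_{ij}+[c_{ik}]_+c_{kj}+c_{ik}[-c_{kj}]_+,&\text{otherwise}.
 \end{cases}
\end{equation}

\begin{lemma}[Invariant divisors]\label{lem:gcd}
Mutation preserves the greatest common divisor of each column and of each row.
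\end{lemma}

\begin{proof}
By \eqref{eq:matrix-mutation}, a common divisor of column \(j\) of \(C\) divides column \(j\) of the mutated matrix. The same holds for row \(i\). The converse follows because mutation is an involution.
\end{proof}

Mutations and simultaneous relabellings give a right action of
\[
 \GG=(\ZZ/2)^{*n}\rtimes S_n
\]
on labelled seeds, as in \cite{KP17}. It commutes with the left action of \(\Aut(\cF)\) on the tuples \(\bX\). Fix \(\Sigma_0=(\bx,B)\), where \(\bx=(x_1,\ldots,x_n)\). The entries of the tuples in the orbit \(\Sigma_0\cdot\GG\) are the \emph{cluster variables}. They generate a subring \(\cA\subset\cF\).

\begin{definition}[Cluster modular group]\label{def:modular}
Let \(L(B)\subset\GG\) be the stabilizer of the matrix \(B\). For \(\gamma\in L(B)\), let \(\alpha(\gamma)\) be the unique automorphism of \(\cF\) such that
\[
 \alpha(\gamma)\Sigma_0=\Sigma_0\cdot\gamma.
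\]
The \emph{cluster modular group} is \(\Gamma(B):=\alpha(L(B))\).
\end{definition}

Since the two actions commute, \(\alpha(\gamma)(\Sigma_0\cdot\gamma')=\Sigma_0\cdot\gamma\gamma'\) for every \(\gamma'\in\GG\). Thus \(\alpha\) is a homomorphism, and \(\Gamma(B)\) permutes the seeds of \(\Sigma_0\cdot\GG\). In particular, it preserves \(\cA\).

\begin{theorem}[Laurent phenomenon and positivity]\label{thm:known}
Every cluster variable \(u\) belongs to \(\ZZ_{\ge0}[x_1^{\pm1},\ldots,x_n^{\pm1}]\). If \(g(u)\in\ZZ^n\) is its \(g\)-vector, then the monomial \(x^{g(u)}\) occurs in \(u\).
\end{theorem}

Laurentness is \cite[Theorem~3.1]{FZ02}. The other assertions follow from the separation formula \cite[Corollary~6.3]{FZ07}, because \(F\)-polynomials have nonnegative coefficients and constant term \(1\) \cite{GHKK}.

\subsection{Local rings and residual properties}

Put \(\xi_i=x_i-1\). For \(p\) a prime or \(p=0\), define
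\[
 \cO_p:=\ZZ[x_1,\ldots,x_n]_{(p,\xi_1,\ldots,\xi_n)}\subset\cF,
\]
and let \(\fm_p\) be its maximal ideal. This is a regular local ring with fraction field \(\cF\). Its residue field is \(\FF_p\) if \(p\) is prime and \(\QQ\) if \(p=0\). Each \(x_i\) is a unit, so \(\cA\subset\cO_p\).

\begin{lemma}[Automorphisms of a local ring]\label{lem:local}
For every prime \(p\), each subgroup \(G\) of \(\Aut(\cO_p)\) is virtually residually \(p\).
\end{lemma}

\begin{proof}
Let \(G_1\) be the kernel of the action on the finite group \(\fm_p/\fm_p^2\). It has finite index in \(G\). It acts trivially on the prime field \(\cO_p/\fm_p\). It also acts trivially on every \(\fm_p^j/\fm_p^{j+1}\), since this group is generated by products of \(j\) elements of \(\fm_p\).

Hence an element of \(G_1\) acts on the finite abelian \(p\)-group \(\cO_p/\fm_p^k\) as \(1+T\), with \(T\) nilpotent. Such an automorphism has \(p\)-power order. The image of \(G_1\) in \(\Aut(\cO_p/\fm_p^k)\) is therefore a finite \(p\)-group. These quotients separate the elements of \(G_1\) because \(\bigcap_k\fm_p^k=0\).
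\end{proof}

\section{Generalized exchange polynomials and periodicity}\label{sec:generalized}

We show that the kernel of \(\alpha\) does not change when the exchange binomials are replaced by reciprocal polynomials. The coefficients may have either sign.

\subsection{Generalized seeds}

\begin{definition}[Exchange system]\label{def:system}
Let \(C\) be a skew-symmetrizable integer matrix with no zero column. An \emph{exchange system} for \(C\) is a tuple \(\bP=(P_1,\ldots,P_n)\) of polynomials
\[
 P_k(Y)=\sum_{s=0}^{r_k}z_{k,s}Y^s,\qquad
 z_{k,s}\in\QQ^\times,\qquad
 z_{k,s}=z_{k,r_k-s},\qquad z_{k,0}=1,
\]
such that \(r_k\ge1\) divides every entry of column \(k\) of \(C\).
\end{definition}

A \emph{generalized seed} is a triple \((\bX,C,\bP)\). Its mutation in direction \(k\) keeps \(\bP\), changes \(C\) by \eqref{eq:matrix-mutation}, and uses the relation
\begin{equation}\label{eq:generalized-exchange}
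 X_kX_k'=\sum_{s=0}^{r_k}z_{k,s}U_+^sU_-^{r_k-s},
 \qquad U_\pm=\prod_iX_i^{[\pm c_{ik}]_+/r_k}.
\end{equation}
The right-hand side does not involve \(X_k\). It is nonzero because \(U_+/U_-\) is a nonconstant monomial. Together with Lemma~\ref{lem:gcd}, this shows that the result is again a generalized seed. Reciprocity makes the operation an involution. Relabellings also permute the \(P_k\), and we obtain a right action of \(\GG\) commuting with \(\Aut(\cF)\). The choice \(P_k=1+Y\) gives ordinary mutation.

\begin{theorem}[Chekhov--Shapiro]\label{thm:CS}
For every exchange system \(\bP\) for \(C\), all variables in the orbit \((\bx,C,\bP)\cdot\GG\) belong to \(\QQ[x_1^{\pm1},\ldots,x_n^{\pm1}]\).
\end{theorem}

\begin{proof}
First regard the \(z_{k,s}\) with \(0<s<r_k\) as formal variables subject only to reciprocity. By \cite[Theorem~2.5]{CS14}, the resulting cluster variables are Laurent polynomials in \(\bx\) over \(\ZZ[z_{k,s}^{\pm1}]\); see also \cite{Nak15}. Substitute the given nonzero rational values. The relations \eqref{eq:generalized-exchange} survive the substitution. Induction along a mutation sequence then identifies the substituted Laurent polynomials with the variables defined by \(\bP\).
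\end{proof}

\subsection{Initial terms}

Fix \(e\in\RR^n\) with coordinates linearly independent over \(\QQ\). A nonzero Laurent polynomial \(f\) has a unique term \(cx^m\) for which \(\langle m,e\rangle\) is least. Denote it by \(\init_e(f)\). Then \(\init_e(ff')=\init_e(f)\init_e(f')\).

\begin{lemma}[Independence of initial terms]\label{lem:initial}
For every \(\gamma\in\GG\) there is a basis \(m_1,\ldots,m_n\) of \(\ZZ^n\) with the following property. For every exchange system \(\bP\) for \(C\), the variables \(X_1,\ldots,X_n\) of \((\bx,C,\bP)\cdot\gamma\) satisfy
\[
 \init_e(X_i)=x^{m_i}\qquad(1\le i\le n).
\]
\end{lemma}

\begin{proof}
The assertion holds for \(\gamma=1\) and is preserved by relabelling. Suppose that it holds for \(\gamma\), and mutate in direction \(k\). The current matrix, which we again write as \((c_{ij})\), does not depend on \(\bP\). Put
\[
 m_\pm=\sum_i[\pm c_{ik}]_+m_i.
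\]
Column \(k\) is nonzero by Lemma~\ref{lem:gcd}, and the \(m_i\) form a basis. Hence \(m_+\ne m_-\), and \(\langle m_+,e\rangle\ne\langle m_-,e\rangle\).

The summand with index \(s\) in \eqref{eq:generalized-exchange} has initial term
\[
 z_{k,s}\,x^{(sm_++(r_k-s)m_-)/r_k}.
\]
The weights of these terms are strictly monotone in \(s\). The least weight therefore occurs only at \(s=0\) or only at \(s=r_k\), where the coefficient is \(1\). Let \(\varepsilon\) be the sign for which \(\langle m_\varepsilon,e\rangle\) is smaller. Then
\[
 \init_e(X_k')=x^{m_\varepsilon-m_k}.
\]
This expression involves neither \(r_k\) nor the \(z_{k,s}\). Since \(c_{kk}=0\), replacing \(m_k\) by \(m_\varepsilon-m_k\) again gives a basis.
\end{proof}

\begin{proposition}[Independence of periodicity]\label{prop:periodicity}
Let \(\bP\) and \(\bQ\) be exchange systems for \(C\), possibly of different degrees, and let \(\gamma\in\GG\). The tuple of variables of \((\bx,C,\bP)\cdot\gamma\) equals \(\bx\) if and only if the tuple of variables of \((\bx,C,\bQ)\cdot\gamma\) equals \(\bx\).
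\end{proposition}

\begin{proof}
Suppose that the first tuple equals \(\bx\), and let \(X_i\) be the \(i\)-th variable of the second. It is a Laurent polynomial by Theorem~\ref{thm:CS}. Lemma~\ref{lem:initial}, applied to \(e\) and to \(-e\), gives
\[
 \init_e(X_i)=\init_{-e}(X_i)=x_i.
\]
Thus the terms of least and greatest weight coincide, and \(X_i=x_i\). The converse follows by symmetry.
\end{proof}

\section{Coefficient evaluation and a common fixed point}\label{sec:evaluation}

We now choose the exchange polynomials so that every generalized mutation fixes the point \((1,\ldots,1)\).

\subsection{The fixed point}

For \(r\ge2\), put
\begin{equation}\label{eq:special-P}
 P^{(r)}(Y):=1+Y^r-\frac1{r-1}\sum_{s=1}^{r-1}Y^s.
\end{equation}
This polynomial is reciprocal, all its coefficients are nonzero, and \(P^{(r)}(1)=1\). For example, \(P^{(2)}=1-Y+Y^2\).

Let \(C\) be as in Definition~\ref{def:system}, and suppose that \(r_k\ge2\) divides its \(k\)-th column for each \(k\). Set
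\[
 \bP=(P^{(r_1)},\ldots,P^{(r_n)}),
 \qquad N=\prod_{k=1}^n(r_k-1).
\]
Let \(L(C,\mathbf r)\subset\GG\) be the stabilizer of the pair \((C,\mathbf r)\), where \(\mathbf r=(r_1,\ldots,r_n)\) is unchanged by mutations and is permuted by relabellings. Exactly as in Definition~\ref{def:modular}, the rule
\[
 \alpha_{\bP}(\gamma)(\bx,C,\bP)=(\bx,C,\bP)\cdot\gamma
\]
defines a homomorphism \(\alpha_{\bP}:L(C,\mathbf r)\to\Aut(\cF)\).

\begin{lemma}[A common fixed point]\label{lem:fixed}
Let \(p=0\), or let \(p\) be a prime not dividing \(N\). Every variable in the orbit \((\bx,C,\bP)\cdot\GG\) belongs to \(1+\fm_p\). Every \(\alpha_{\bP}(\gamma)\) restricts to an automorphism of \(\cO_p\).
\end{lemma}

\begin{proof}
The coefficients of \(\bP\) lie in \(\cO_p\). If all variables of a seed lie in the multiplicative group \(1+\fm_p\), then so do \(U_+\) and \(U_-\). The right-hand side of \eqref{eq:generalized-exchange} is then congruent to \(P^{(r_k)}(1)=1\) modulo \(\fm_p\). Hence \(X_k'\in1+\fm_p\), and the first assertion follows by induction.

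Consequently \(\alpha_{\bP}(\gamma)(f)\equiv f(1,\ldots,1)\pmod{\fm_p}\) for every \(f\in\ZZ[x_1,\ldots,x_n]\). Thus polynomials outside \((p,\xi_1,\ldots,\xi_n)\) are sent to units, and \(\alpha_{\bP}(\gamma)\) maps \(\cO_p\) into itself. The same holds for \(\gamma^{-1}\).
\end{proof}

\begin{theorem}[Divisible exchange matrices]\label{thm:D}
Suppose that \(B\) satisfies \textup{(D)}. There are an integer \(N\ge1\) and an injective homomorphism
\[
 \iota:\Gamma(B)\longrightarrow\Aut(\cF)
\]
whose image preserves \(\cO_0\), and preserves \(\cO_p\) for every prime \(p\nmid N\). For these primes \(\Gamma(B)\) is virtually residually \(p\). If all entries of \(B\) are even, one can take \(N=1\).
\end{theorem}

\begin{proof}
Suppose first that the condition holds for columns. Put \(C=B\), and let \(r_k\) be the greatest common divisor of column \(k\). If all entries of \(B\) are even, take instead \(r_k=2\) for all \(k\). In both cases \(L(C,\mathbf r)=L(B)\); in the first this follows from Lemma~\ref{lem:gcd}. Apply Proposition~\ref{prop:periodicity} to \(\bP\) and the ordinary system \((1+Y,\ldots,1+Y)\). It gives \(\ker\alpha_{\bP}=\ker\alpha\).

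Suppose next that the condition holds for rows. Let \(r_k\) be the greatest common divisor of row \(k\), and put
\[
 R=\operatorname{diag}(r_1,\ldots,r_n),\qquad
 C=R^{-1}BR,\qquad c_{ik}=\frac{b_{ik}}{r_i}\,r_k.
\]
Then \(C\) is an integral skew-symmetrizable matrix with no zero column, and \(r_k\) divides its \(k\)-th column. Formula \eqref{eq:matrix-mutation} commutes with conjugation by a positive diagonal matrix. With Lemma~\ref{lem:gcd}, this gives \(L(B)\subset L(C,\mathbf r)\).

Raise the ordinary relation \eqref{eq:exchange} for \(B\) to the power \(r_k\), and use
\[
 x_i^{[\pm b_{ik}]_+}=(x_i^{r_i})^{[\pm c_{ik}]_+/r_k}.
\]
The result is \eqref{eq:generalized-exchange} for the variables \(x_i^{r_i}\), the matrix \(C\), and the system
\[
 \bQ=\bigl((1+Y)^{r_1},\ldots,(1+Y)^{r_n}\bigr).
\]
The same calculation applies at every seed. Thus the corresponding powers of the ordinary cluster variables form the generalized pattern of \((C,\bQ)\), with the algebraically independent initial variables \(x_i^{r_i}\). Cluster variables are positive on \(\RR_{>0}^n\), so two of them are equal if and only if their \(r_i\)-th powers are equal. It follows that \(\gamma\in L(B)\) lies in \(\ker\alpha\) if and only if it fixes the initial variables of the pattern of \((C,\bQ)\). By Proposition~\ref{prop:periodicity}, this is equivalent to \(\alpha_{\bP}(\gamma)=1\).

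In either case \(\iota(\alpha(\gamma)):=\alpha_{\bP}(\gamma)\) is a well-defined injective homomorphism. Lemmas~\ref{lem:fixed} and~\ref{lem:local} give the remaining assertions.
\end{proof}

\subsection{The linear representation and its kernel}

Retain \(C\), \(\bP\), and \(\iota\) from the preceding proof. The classes of \(\xi_1,\ldots,\xi_n\) form a basis of the \(\QQ\)-vector space \(\fm_0/\fm_0^2\). Let \(\rho\) be the representation of \(\Gamma(B)\) on this space defined by \(\iota\).

\begin{theorem}[The Torelli-type subgroup]\label{thm:Torelli}
Under \textup{(D)}, the image of \(\rho\) lies in \(\GL_n(\ZZ[1/2])\). If all entries of \(B\) are even and \(C=B\), it lies in \(\GL_n(\ZZ)\). The kernel of \(\rho\) is residually torsion-free nilpotent. In particular, \(\rho\) is faithful on finite subgroups.
\end{theorem}

\begin{proof}
Reciprocity and \(P^{(r_k)}(1)=1\) give
\[
 \sum_ssz_{k,s}=\sum_s(r_k-s)z_{k,s}=\frac{r_k}2.
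\]
At a seed with matrix \((c_{ij})\), expansion of \eqref{eq:generalized-exchange} therefore yields
\begin{equation}\label{eq:linear}
 X_k'-1\equiv-(X_k-1)+\frac12\sum_i|c_{ik}|\,(X_i-1)
 \pmod{\fm_0^2}.
\end{equation}
Each matrix in the image of \(\rho\) is a product of permutation matrices and of the involutions \eqref{eq:linear}. Evenness of the entries is preserved by mutation, so both assertions about the image follow.

An element of \(\ker\rho\) acts trivially on every \(\fm_0^j/\fm_0^{j+1}\). Hence \(\ker\rho\) acts on the finite-dimensional space \(\cO_0/\fm_0^k\) by unitriangular matrices over \(\QQ\), in a basis adapted to the filtration. Its image is torsion-free and nilpotent. These images separate the elements of \(\ker\rho\), because \(\iota\) is injective and \(\bigcap_k\fm_0^k=0\).
\end{proof}

\section{Large cluster complexes and finite orbits}\label{sec:large}

In this section we return to the ordinary exchange relations. Fix a prime \(p\), and let
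\[
 \chi:\cA\longrightarrow\cO_p/\fm_p=\FF_p
\]
be evaluation at \((1,\ldots,1)\). We shall prove under (L) that \(\chi\) has a finite \(\Gamma(B)\)-orbit.

The associated graded ring of \(\cO_p\) is the polynomial ring \(\FF_p[\pi,\xi_1,\ldots,\xi_n]\), where \(\pi\) is the class of \(p\). Thus the \(\fm_p\)-adic order extends to a valuation \(\nu\) of \(\cF\). It is nonnegative on \(\cA\) and restricts to the \(p\)-adic valuation on \(\QQ\).

\subsection{Cancellation in exchange relations}

Let \(d_k\) be the greatest common divisor of column \(k\) of \(B\), and put
\[
 \kappa:=n+\max_k\nu(d_k).
\]

\begin{lemma}[Uniform cancellation bound]\label{lem:cancellation}
For every seed \((\bX,C)\in\Sigma_0\cdot\GG\) and every \(k\), the exchange relation \eqref{eq:exchange} satisfies
\begin{equation}\label{eq:cancellation}
 0\le\nu(X_k)+\nu(X_k')-\min\{\nu(M_+),\nu(M_-)\}\le\kappa.
\end{equation}
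\end{lemma}

\begin{proof}
Put \(y=M_+/M_-=\prod_iX_i^{c_{ik}}\). If \(\nu(y)\ne0\), the middle expression is zero. Suppose that \(\nu(y)=0\). The middle expression is then \(\nu(1+y)\), which is nonnegative.

The derivation \(\partial_j=x_j\,\partial/\partial x_j\) preserves \(\cO_p\) and maps \(\fm_p^a\) into \(\fm_p^{a-1}\). Writing \(f\in\cF^\times\) as a quotient of elements of \(\cO_p\), we obtain
\begin{equation}\label{eq:log-derivative}
 \nu(\partial_jf/f)\ge-1.
\end{equation}
The right-hand side of an exchange relation does not involve the variable being exchanged. Hence each mutation changes the form \(d\log X_1\wedge\cdots\wedge d\log X_n\) only by a sign, as does each relabelling. Therefore
\begin{equation}\label{eq:Jacobian}
 \det\bigl(\partial_jX_i/X_i\bigr)_{i,j}=\pm1.
\end{equation}

By Lemma~\ref{lem:gcd}, there is an index \(\ell\) with \(c_{\ell k}\ne0\) and \(\nu(c_{\ell k})\le\kappa-n\). Replace row \(\ell\) of the matrix in \eqref{eq:Jacobian} by the row with entries
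\[
 \sum_ic_{ik}\frac{\partial_jX_i}{X_i}
 =\frac{\partial_jy}{y}
 =\frac{1+y}{y}\cdot\frac{\partial_j(1+y)}{1+y}.
\]
The new determinant is \(\pm c_{\ell k}\). By \eqref{eq:log-derivative}, the entries of the new row have valuation at least \(\nu(1+y)-1\), and all other entries have valuation at least \(-1\). Expansion of the determinant gives \(\nu(c_{\ell k})\ge\nu(1+y)-n\). Thus \(\nu(1+y)\le\kappa\).
\end{proof}

\subsection{Bounded multiplicities}

\begin{proposition}[Multiplicities along an orbit]\label{prop:bounded}
Suppose that \(B\) satisfies \textup{(L)}. There is an integer \(M\ge1\) such that
\[
 0\le\nu\bigl(\varphi(x_1\cdots x_n)\bigr)\le M
 \qquad\text{for all }\varphi\in\Gamma(B).
\]
\end{proposition}

\begin{proof}
For \(\varphi\in\Gamma(B)\), put
\[
 \nu_\varphi=\nu\circ\varphi,\qquad
 e_\varphi=\bigl(\nu_\varphi(x_1),\ldots,\nu_\varphi(x_n)\bigr)\in\ZZ_{\ge0}^n.
\]
Since \(\varphi\) permutes the seeds, \(\nu_\varphi\) is nonnegative on cluster variables and satisfies \eqref{eq:cancellation}.

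For \(e\in\RR^n\) and a nonzero Laurent polynomial \(f\), let \(\val_e(f)\) be the least value of \(\langle m,e\rangle\) over the monomials \(x^m\) of \(f\). By the positivity in Theorem~\ref{thm:known}, no cancellation occurs in \(M_++M_-\). Hence
\[
 \val_e(X_k)+\val_e(X_k')=\min\{\val_e(M_+),\val_e(M_-)\}.
\]
The functions \(\nu_\varphi\) and \(\val_{e_\varphi}\) agree on the initial variables. Suppose that they differ by at most \(\delta\) on each variable of a seed \((\bX,C)\). Comparing the last display with \eqref{eq:cancellation}, we see that they differ on \(X_k'\) by at most
\[
 \delta\Bigl(1+\sum_i|c_{ik}|\Bigr)+\kappa.
\]
For each cluster variable \(u\), follow one fixed mutation sequence leading to \(u\). This gives a constant \(K_u\), independent of \(\varphi\), such that
\begin{equation}\label{eq:comparison}
 0\le\nu_\varphi(u)\le\val_{e_\varphi}(u)+K_u
 \le\langle g(u),e_\varphi\rangle+K_u.
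\end{equation}
The last inequality holds because \(x^{g(u)}\) occurs in \(u\).

By (L), the open sets \(\{e:\langle g(u),e\rangle<0\}\) cover the unit sphere. Compactness gives cluster variables \(u_1,\ldots,u_s\) and a number \(\epsilon>0\) with
\[
 \min_j\langle g(u_j),e\rangle\le-\epsilon\|e\|_1
 \qquad(e\in\RR^n).
\]
Now \eqref{eq:comparison} implies \(\|e_\varphi\|_1\le\epsilon^{-1}\max_jK_{u_j}\). Finally, \(\|e_\varphi\|_1=\nu(\varphi(x_1\cdots x_n))\).
\end{proof}

\subsection{Counting residue discs}

\begin{proposition}[Finiteness of the orbit]\label{prop:finite}
Suppose that \(B\) satisfies \textup{(L)}. Then the set \(\{\chi\circ\varphi:\varphi\in\Gamma(B)\}\) is finite.
\end{proposition}

\begin{proof}
Take \(M\) as in Proposition~\ref{prop:bounded}. Choose a finite unramified extension \(E/\QQ_p\) whose residue field has \(q\ge2M\) elements. Let \(O_E\) be its ring of integers and \(v_E\) its valuation, with \(v_E(p)=1\). Normalize Haar measure on \(E\) so that \(O_E\) has measure \(1\). Let \(\lambda\) be the measure on \((E^\times)^n\) associated with \(d\log x_1\wedge\cdots\wedge d\log x_n\).

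Let \(\Omega\subset(E^\times)^n\) be the set of points whose coordinates are algebraically independent over \(\QQ\). Its complement is a countable union of hypersurfaces, and so has measure zero. A point of \(\Omega\) is the same as a field embedding \(w:\cF\to E\). Thus \(\Gamma(B)\) acts on \(\Omega\) by \(w\cdot\varphi=w\circ\varphi\). Each \(\varphi\) induces an isomorphism between dense Zariski open subsets of the torus, defined over \(\QQ\), and these contain \(\Omega\). By \eqref{eq:Jacobian} and the change of variables formula \cite[Section~7.4]{Igu00}, the action preserves \(\lambda\).

Put
\[
 D=\Omega\cap(1+pO_E)^n,\qquad\lambda(D)=q^{-n}.
\]
Every \(w\in D\) maps \(\cO_p\) into \(O_E\) and \(\fm_p\) into \(pO_E\). Hence \(w\cdot\varphi\) maps \(\cA\) into \(O_E\), and its reduction modulo \(p\) is \(\chi\circ\varphi\). It follows that
\begin{equation}\label{eq:disjoint}
 \chi\circ\varphi\ne\chi\circ\psi
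 \quad\Longrightarrow\quad
 (D\cdot\varphi)\cap(D\cdot\psi)=\varnothing.
\end{equation}

We claim that at least half of each set \(D\cdot\varphi\), measured by \(\lambda\), lies in
\[
 Z:=\{(a_1,\ldots,a_n)\in O_E^n:v_E(a_1\cdots a_n)\le M\}.
\]
Put \(f=\varphi(x_1\cdots x_n)\) and \(d=\nu(f)\le M\). The class of \(f\) in \(\fm_p^d/\fm_p^{d+1}\) is a nonzero homogeneous polynomial \(\bar f(\pi,\xi)\) of degree \(d\). If \(w\in D\) has coordinates \(1+p\eta_i\), then \(w(f)\in p^dO_E\) and
\[
 p^{-d}w(f)\equiv\bar f(1,\eta_1,\ldots,\eta_n)\pmod{pO_E}.
\]
The polynomial \(\bar f(1,\eta)\) is nonzero and has degree at most \(d\). By the Schwartz--Zippel bound \cite{Sch80}, it has at most \(dq^{n-1}\le q^n/2\) zeros in \(\FF_q^n\). Away from these residue classes, \(v_E(w(f))=d\), so \(w\cdot\varphi\in Z\). This proves the claim.

The set \(Z\) is a finite union of cosets of \((O_E^\times)^n\), so \(\lambda(Z)<\infty\). By \eqref{eq:disjoint} and the claim, there are at most \(2q^n\lambda(Z)\) distinct homomorphisms \(\chi\circ\varphi\).
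\end{proof}

\begin{theorem}[Large cluster complexes]\label{thm:L}
Suppose that \(B\) satisfies \textup{(L)}. For every prime \(p\), a subgroup of finite index in \(\Gamma(B)\) preserves \(\cO_p\). In particular, \(\Gamma(B)\) is virtually residually \(p\).
\end{theorem}

\begin{proof}
The stabilizer of \(\chi\) has finite index by Proposition~\ref{prop:finite}. It preserves the localization of \(\cA\) at \(\ker\chi\). We have
\[
 \ZZ[x_1,\ldots,x_n]\subset\cA\subset\cO_p,
 \qquad\ker\chi=\cA\cap\fm_p,
\]
so this localization is \(\cO_p\). The action on \(\cO_p\) is faithful because its fraction field is \(\cF\). Apply Lemma~\ref{lem:local}.
\end{proof}

\begin{remark}[Reddening sequences]\label{rem:reddening}
A reddening sequence ends at a seed all of whose \(c\)-vectors are nonpositive. By tropical duality \cite[Theorem~1.2]{NZ12}, the cone spanned by the \(g\)-vectors of that seed contains the negative orthant. The initial \(g\)-vectors span the positive orthant. Hence every matrix with a reddening sequence satisfies (L). This includes all acyclic matrices, the matrices of double Bott--Samelson cells \cite{SW21}, and those of the moduli spaces of local systems treated in \cite{GS18}. Condition (L) also holds when the \(g\)-vector fan is dense; Yurikusa has classified these cases \cite{Yur26}.
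\end{remark}

\section{Residual finiteness and examples}\label{sec:consequences}

We collect the consequences common to the two cases and then compare the two methods.

\subsection{Finite quotients and torsion}

\begin{corollary}[Residual finiteness]\label{cor:main}
If \(B\) satisfies \textup{(D)} or \textup{(L)}, then \(\Gamma(B)\) is residually finite and has a torsion-free subgroup of finite index. In particular, it has no infinite simple subgroup, and its torsion subgroups are finite of bounded order.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:D} or Theorem~\ref{thm:L}, there are distinct primes \(p\) and \(\ell\), and subgroups \(G_p\) and \(G_\ell\) of finite index, that are residually \(p\) and residually \(\ell\) respectively. The subgroups of finite index in \(G_p\) have finite index in \(\Gamma(B)\), and their intersection is trivial. Thus \(\Gamma(B)\) is residually finite.

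The order of a torsion element of \(G_p\cap G_\ell\) is a power of both \(p\) and \(\ell\), so this intersection is torsion-free. A torsion subgroup of \(\Gamma(B)\) meets it trivially, and hence has order at most its index. Finally, subgroups of residually finite groups are residually finite, and an infinite simple group is not.
\end{proof}

\subsection{Two worked examples}

\begin{example}[An infinite orbit over \(\FF_2\)]\label{ex:square}
Take the oriented square with double arrows,
\[
 B=\begin{pmatrix}
 0&2&0&-2\\-2&0&2&0\\0&-2&0&2\\2&0&-2&0
 \end{pmatrix}.
\]

\smallskip
\noindent\emph{The ordinary action.}
Mutation at \(1\) and \(3\), followed by the transposition of these labels, restores \(B\). The resulting automorphism \(s\) fixes \(x_2\) and \(x_4\), and
\[
 s(x_1)=\frac{x_2^2+x_4^2}{x_3},\qquad
 s(x_3)=\frac{x_2^2+x_4^2}{x_1}.
\]
Exchanging the roles of the two pairs gives a second automorphism \(s'\). Both fix the ratios \(x_1/x_3\) and \(x_2/x_4\). For \(p=2\),
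\[
 \nu\bigl(1+(x_1/x_3)^2\bigr)=\nu\bigl(1+(x_2/x_4)^2\bigr)=1.
\]
Apply the two mutation loops alternately, and let \(a_m\) be the common valuation of the two variables created at step \(m\). Then
\[
 a_{-1}=a_0=0,\qquad a_{m+1}+a_{m-1}=2a_m+1,
\]
so \(a_m=m(m+1)/2\). Thus there are infinitely many valuations \(\nu\circ\varphi\). The stabilizer of \(\chi\) preserves \(\cO_2\), and hence \(\nu\). It follows that the orbit of \(\chi\) is infinite. In particular, (L) fails, and it cannot be omitted from Proposition~\ref{prop:finite}.

\smallskip
\noindent\emph{The evaluated action.}
Condition (D) holds, and we may use \(P^{(2)}=1-Y+Y^2\) at every vertex. Then
\[
 \iota(s)(x_1)=\frac{x_2^2-x_2x_4+x_4^2}{x_3},\qquad
 \iota(s)(x_3)=\frac{x_2^2-x_2x_4+x_4^2}{x_1}.
\]
Both expressions equal \(1\) at \((1,1,1,1)\). Theorem~\ref{thm:D} applies with \(N=1\), so \(\Gamma(B)\) is virtually residually \(p\) for every prime, including \(2\).
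\end{example}

\begin{example}[A nontrivial kernel]\label{ex:Markov}
For the oriented triangle with double arrows, \(\Gamma(B)\) is isomorphic to \(\operatorname{PSL}_2(\ZZ)\) \cite{FG09}. At every seed, \eqref{eq:linear} reads
\[
 \xi_k\longmapsto\xi_i+\xi_j-\xi_k,
 \qquad\{i,j,k\}=\{1,2,3\}.
\]
These reflections satisfy the relations of the affine Weyl group of type \(A_2\), and they are permuted by relabellings. The image of \(\rho\) is therefore virtually abelian, and \(\ker\rho\) is infinite. Thus the linear representation alone would not prove Theorem~\ref{thm:D}.
\end{example}

\appendix
\section{Hypotheses and proof dependencies}\label{app:dependencies}

The table shows where each hypothesis and each external result is used. The assumption that \(B\) has no zero column enters in Section~\ref{sec:generalized} and in Lemma~\ref{lem:cancellation}.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
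\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{.25\textwidth}>{\raggedright\arraybackslash}X@{}}
\toprule
\textbf{Step}&\textbf{Inputs}\\
\midrule
Periodicity&
Proposition~\ref{prop:periodicity} uses the generalized Laurent phenomenon \cite{CS14}. It uses no positivity of the exchange coefficients.\\
Common fixed point&
Condition (D) supplies degrees \(r_k\ge2\), so that \eqref{eq:special-P} is available. In degree one the only exchange polynomial is \(1+Y\), whose value at \(1\) is \(2\).\\
Cancellation bound&
Lemma~\ref{lem:cancellation} uses the invariance of the logarithmic volume form. It requires neither (D) nor (L).\\
Bounded multiplicities&
Proposition~\ref{prop:bounded} uses Theorem~\ref{thm:known}. It is the only step that uses (L) directly.\\
Finite orbit&
Proposition~\ref{prop:finite} uses \(p\)-adic change of variables \cite{Igu00} and the Schwartz--Zippel bound \cite{Sch80}.\\
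\bottomrule
\end{tabularx}
\end{center}

\end{document}
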